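\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\br}{{\mathbf r}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the relativistic Scott correction\\ in self-generated magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Fournais and Solovej proved that a self-generated magnetic field does not affect
the Scott correction of a large neutral molecule with relativistic kinetic energy, as long as
$\max_k Z_k\al\le\kappa_0<2/\pi$. Here $Z_k$ are the nuclear charges and $\al$ is the fine
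structure constant. We prove their theorem by comparing the magnetic and the non-magnetic
many-body Hamiltonians directly. The comparison uses a resolvent identity and the
non-relativistic, non-magnetic Lieb--Thirring inequality, and it needs no localization.
It shows that the field lowers the energy by at most $CZ^{5/3}$, where $Z$ is the total
nuclear charge. The error term $o(Z^2)$ of the original theorem thereby improves to
$O(Z^{2-1/30})$.
\end{abstract}

\section{Introduction and results}

Let $M$ static nuclei with positive charges $\bZ=(Z_1,\ldots,Z_M)$ be placed at the points
$\bR=(R_1,\ldots,R_M)\in\R^{3M}$. They are surrounded by $N=Z:=\sum_k Z_k$ electrons.
In a magnetic field with vector potential $A:\R^3\to\R^3$, an electron has the kinetic energy
\begin{equation}\label{eq:f}
 {\mathcal T}^{(\al)}(A):=f_\al\big(T(A)\big),\qquad
 f_\al(t):=\sqrt{\al^{-2}t+\al^{-4}}-\al^{-2}.
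\end{equation}
We use atomic units, $\al>0$ is the fine structure constant, and $T(A)$ is either of the operators
\[
 [\sigma\cdot(-i\nabla+A)]^2\quad\text{(Pauli)},\qquad\qquad
 (-i\nabla+A)^2\quad\text{(Schr\"odinger)}
\]
on $L^2(\R^3,\C^2)$, with $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices.
Everything below applies to both choices. On $\bigwedge^N L^2(\R^3,\C^2)$ we set
\begin{equation}\label{eq:KU}
 K(A):=\sum_{j=1}^N {\mathcal T}^{(\al)}_j(A),\qquad
 U:=-\sum_{j=1}^N\sum_{k=1}^M\frac{Z_k}{|x_j-R_k|}+\sum_{i<j}\frac1{|x_i-x_j|}.
\end{equation}
The Hamiltonian $K(A)+U$ has the ground state energy
\begin{equation}\label{eq:EA}
 E_0(\bZ,\bR,\al,A):=\inf_\psi\big\langle\psi,(K(A)+U)\psi\big\rangle .
\end{equation}
Here and below, $\psi$ runs over the normalized antisymmetric wave functions that are smooth
and compactly supported. Thus \eqref{eq:EA} is the bottom of the spectrum of the Friedrichs extension.

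Every magnetic field of finite energy has a vector potential with $A\in L^6$,
$\nabla\otimes A\in L^2$ and $\nabla\cdot A=0$, see \cite[Appendix]{FLL}. As in \cite{EFS},
such $A$ are called {\it admissible}. For them, Sobolev's inequality gives
\begin{equation}\label{eq:Sob}
 \frac1{8\pi}\int_{\R^3}|\nabla\times A|^2=\frac1{8\pi}\int_{\R^3}|\nabla\otimes A|^2
 \ge c_0\|A\|_6^2
\end{equation}
with a universal constant $c_0>0$. The energy of the molecule in its self-generated field is
\begin{equation}\label{eq:E}
 E_0(\bZ,\bR,\al):=\inf_{A\text{ admissible}}
 \Big\{E_0(\bZ,\bR,\al,A)+\frac1{8\pi\al^2}\int_{\R^3}|\nabla\times A|^2\Big\}.
\end{equation}

\medskip

We recall what is known for large $Z$. For {\it non-relativistic molecules without a field},
Thomas--Fermi theory gives the leading term, of order $Z^{7/3}$ \cite{LS}. The Scott correction,
of order $Z^2$, was established in \cite{H,SW} for atoms and in \cite{IS} for molecules.
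A {\it self-generated field} was added to the non-relativistic model in \cite{ES} (leading term)
and in \cite{EFSnr} (Scott term).

For {\it relativistic molecules without a field}, the Scott correction is due to Solovej,
S\o rensen and Spitzer. Another proof for atoms was given in \cite{FSW}.

\begin{theorem}[Scott correction without magnetic field {\cite[Theorem 1.1]{SSS}}]\label{thm:SSS}
There is a continuous, non-increasing function $S_2:[0,2/\pi]\to\R$, with $S_2(0)=1/4$, that
has the following property. Fix $\bz\in(0,\infty)^M$ with $\sum_k z_k=1$, and fix
$\br\in\R^{3M}$ with $|r_k-r_\ell|>r_0>0$ for $k\ne\ell$. Put $\bZ=Z\bz$ and $\bR=Z^{-1/3}\br$.
Then, as $Z\to\infty$ with $\max_k Z_k\al\le2/\pi$,
\begin{equation}\label{eq:SSS}
 E_0(\bZ,\bR,\al,0)=Z^{7/3}E^{\rm TF}(\bz,\br)+2\sum_{k=1}^M Z_k^2S_2(Z_k\al)+O(Z^{2-1/30}).
\end{equation}
The number $E^{\rm TF}(\bz,\br)$ is the Thomas--Fermi energy, and the error is at most
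$CZ^{2-1/30}$ in absolute value, with $C=C(M,r_0)$.
\end{theorem}

Erd\H os, Fournais and Solovej \cite[Theorem 1.2]{EFS} showed that the same two terms describe
the energy \eqref{eq:E}, up to an error $o(Z^2)$, if the couplings $Z_k\al$ stay away from $2/\pi$.
We prove their theorem in the following quantitative form.

\begin{theorem}[Scott correction with self-generated field]\label{thm:main}
Let $\bz,\br,\bZ,\bR$ be as in Theorem~\ref{thm:SSS}, and let $0<\kappa_0<2/\pi$. There are
constants $C$ and $Z_*$, depending only on $\bz$, $\br$ and $\kappa_0$, such that
\begin{equation}\label{eq:comparison}
 0\le E_0(\bZ,\bR,\al,0)-E_0(\bZ,\bR,\al)\le C\,(Z\al)^2\,Z^{5/3}
\end{equation}
whenever $Z\ge Z_*$ and $\max_k Z_k\al\le\kappa_0$. Consequently, as $Z\to\infty$ and uniformly
in such $\al$,
\begin{equation}\label{eq:main}
 E_0(\bZ,\bR,\al)=Z^{7/3}E^{\rm TF}(\bz,\br)+2\sum_{k=1}^M Z_k^2S_2(Z_k\al)+O(Z^{2-1/30}).
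\end{equation}
\end{theorem}

As in \cite{EFS}, any fixed positive number may replace $8\pi$ in \eqref{eq:E}. In our proof this
only changes $c_0$, and with it $C$ and $Z_*$.

The proof in \cite{EFS} retraces the multiscale analysis of \cite{SSS} in the presence of the
field. It passes to a one-body problem, localizes the square root, and compares each local piece
with the corresponding non-magnetic result of \cite{SSS}. Two Lieb--Thirring inequalities for the
relativistic Pauli operator are proved there to control the errors. Bley and Fournais \cite{BF}
extended this scheme to the endpoint $\kappa_0=2/\pi$, which we do not treat. Ivrii \cite{Iv}
obtained finer asymptotics by microlocal methods.

\medskip

Our argument removes the field in a single step, on all of $\R^3$ and for all electrons at once.
The Cauchy--Schwarz inequality gives $T(A)\ge(1-\ep)(-\Delta)-W$, where $-W$ is the negative part
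of a Schr\"odinger operator with potential proportional to $-|A|^2$. This splitting, and its
combination with the Lieb--Thirring and Sobolev inequalities, already appear in
\cite[Sections 4 and 5]{EFS}. There $A$ is first cut off to a ball, and $W$ is either shown to
vanish or bounded by a constant. The new point is to keep $W$ as a compact operator. By the Pauli
principle, $N$ electrons then pay for each of its $N$ largest eigenvalues only once, and this gain
makes the cutoffs unnecessary.

To take $W$ out of the square root we use Lemma~\ref{lem:Ando}. It is a version of Ando's
inequality \cite{An}, which extends that of Birman, Koplienko and Solomyak \cite{BKS}, and we
prove it by Ando's method. The inequality of \cite{BKS} was combined with Lieb--Thirring bounds
by Lieb, Siedentop and Solovej \cite{LSS}, and again in \cite[Section 6]{EFS}.

We use no result of \cite{EFS}. The proof of \eqref{eq:comparison} takes from
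Theorem~\ref{thm:SSS} only the fact that non-magnetic energies are $O(Z^{7/3})$.

\section{Structure of the proof}

The first inequality in \eqref{eq:comparison} holds because $A=0$ is admissible. Since
$\max_k z_k\ge1/M$, the assumption on the couplings implies
\begin{equation}\label{eq:Zalpha}
 Z\al\le M\kappa_0 .
\end{equation}
Hence \eqref{eq:main} follows from \eqref{eq:SSS} and \eqref{eq:comparison}, and it remains to
prove the second inequality in \eqref{eq:comparison}.

\subsection{Passage to the non-magnetic kinetic energy}

The following estimate removes the vector potential at the price of a fraction $\ep$ of the
kinetic energy. It is proved in Section~\ref{sec:kinetic}.

\begin{theorem}[Removal of the vector potential]\label{thm:kinetic}
There is a universal constant $C$ such that, for all $N\ge1$, $\al>0$, $0<\ep<1$ and
$A\in L^6(\R^3,\R^3)$,
\begin{equation}\label{eq:kinetic}
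 K(A)\ge(1-\ep)K(0)
 -C\min\Big\{N^{1/3}\ep^{-3}\|A\|_6^4,\ \ \al^{-1}N^{2/3}\ep^{-3/2}\|A\|_6^2\Big\}
\end{equation}
as quadratic forms on $\bigwedge^N L^2(\R^3,\C^2)$.
\end{theorem}

The first entry of the minimum will be used for weak fields and the second for strong ones,
so no a priori bound on the field energy is needed.

\subsection{Scaling}

We next estimate the cost of the factor $1-\ep$. In the rest of this section, constants may depend
on $\bz$, $\br$ and $\kappa_0$, and $Z$ is larger than such a constant. Define
\[
 e(\ep):=\inf_\psi\big\langle\psi,\big((1-\ep)K(0)+U\big)\psi\big\rangle,
\]
so that $e(0)=E_0(\bZ,\bR,\al,0)$. Fix $\delta=\delta(\kappa_0)\in(0,1)$ so small that
$\theta:=1-\delta$ satisfies $\kappa_0/\theta<2/\pi$. This is the only place where the strict
inequality $\kappa_0<2/\pi$ is used.

By \eqref{eq:f} we have $\theta f_\al(\theta^{-2}t)=\theta^{-1}f_{\al/\theta}(t)$. The Coulomb
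potential is homogeneous of degree $-1$, so the change of variables $x_j=\theta y_j$ gives
\[
 e(\delta)=\theta^{-1}E_0(\bZ,\bR/\theta,\al/\theta,0).
\]
Theorem~\ref{thm:SSS} applies to the parameters $(\bz,\br,\al)$ and also to
$(\bz,\br/\theta,\al/\theta)$. Therefore $|e(0)|+|e(\delta)|\le CZ^{7/3}$.
The function $e$ is an infimum of affine functions, hence concave, and we obtain
\begin{equation}\label{eq:concave}
 e(\ep)\ge\Big(1-\frac\ep\delta\Big)e(0)+\frac\ep\delta\,e(\delta)
 \ge e(0)-C\ep Z^{7/3},\qquad 0\le\ep\le\delta .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $A$ be admissible and put $a:=\|A\|_6$. If $a=0$, the expression in braces in \eqref{eq:E}
equals $e(0)$, so we assume $a>0$. By \eqref{eq:kinetic} with $N=Z$ and by \eqref{eq:concave},
\begin{equation}\label{eq:beforechoice}
 E_0(\bZ,\bR,\al,A)\ge e(0)-C\ep Z^{7/3}
 -C\min\big\{Z^{1/3}\ep^{-3}a^4,\ \al^{-1}Z^{2/3}\ep^{-3/2}a^2\big\}
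\end{equation}
for all $0<\ep\le\delta$. We choose
\[
 \ep:=\min\{Z^{-1/2}a,\ \delta\}.
\]
Then $\ep Z^{7/3}\le Z^{11/6}a$. If $\ep=Z^{-1/2}a$, the first entry of the minimum in
\eqref{eq:beforechoice} equals $Z^{11/6}a$. If $\ep=\delta$, the second entry equals
$\delta^{-3/2}\al^{-1}Z^{2/3}a^2$. In both cases
\[
 E_0(\bZ,\bR,\al,A)\ge e(0)-C_1Z^{11/6}a-C_1\al^{-1}Z^{2/3}a^2
\]
with a constant $C_1=C_1(\bz,\br,\kappa_0)$. By \eqref{eq:Zalpha} we have
$C_1\al Z^{2/3}\le C_1M\kappa_0Z^{-1/3}\le c_0/2$ for large $Z$. Adding the field energy and
using \eqref{eq:Sob}, we find
\begin{align*}
 E_0(\bZ,\bR,\al,A)+\frac1{8\pi\al^2}\int_{\R^3}|\nabla\times A|^2
 &\ge e(0)-C_1Z^{11/6}a+\frac{c_0}{2\al^2}\,a^2\\
 &\ge e(0)-\frac{C_1^2}{2c_0}\,\al^2Z^{11/3}.
\end{align*}
Taking the infimum over $A$ proves \eqref{eq:comparison}, and with it Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:kinetic}}\label{sec:kinetic}

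We write $f=f_\al$. This function is increasing and concave on $[0,\infty)$, with $f(0)=0$, and
\begin{equation}\label{eq:fbounds}
 f\big((1-\ep)t\big)\ge(1-\ep)f(t),\qquad
 f(t)\le\min\big\{t/2,\ \al^{-1}\sqrt t\,\big\}.
\end{equation}
It also has the representation
\begin{equation}\label{eq:rep}
 f(t)=\int_{\al^{-2}}^\infty g_s(t)\,\frac{\sqrt{s-\al^{-2}}}{\pi\al s}\,ds,
 \qquad g_s(t):=\frac t{s+t}=1-\frac s{s+t}.
\end{equation}
To see this, write $f(t)=\al^{-1}\big(\sqrt{t+\al^{-2}}-\sqrt{\al^{-2}}\big)$, insert
$\sqrt x=\pi^{-1}\int_0^\infty x(x+v)^{-1}v^{-1/2}\,dv$ for both roots, and substitute
$s=v+\al^{-2}$.

For a compact operator $L\ge0$, let $\lambda_1(L)\ge\lambda_2(L)\ge\ldots$ be its positive
eigenvalues, repeated according to multiplicity and continued by zeros if there are only finitely
many. We use two standard facts:
\begin{align}
 \lambda_n(GLG)&\le\lambda_n(L) &&\text{if } G=G^*,\ \|G\|\le1,\label{eq:contraction}\\
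 \Tr\gamma L&\le\sum_{n=1}^N\lambda_n(L) &&\text{if } 0\le\gamma\le1,\ \Tr\gamma=N\in\mathbb N.
 \label{eq:bathtub}
\end{align}
The first follows from the min-max principle. The second holds because the diagonal entries of
$\gamma$ in an eigenbasis of $L$ lie in $[0,1]$ and add up to $N$. For a self-adjoint operator $X$
and a function $F\ge0$, we understand $\Tr\gamma F(X)\in[0,\infty]$ as the integral of $F$ with
respect to the measure $\Omega\mapsto\Tr\gamma{\bf 1}_\Omega(X)$.

\begin{lemma}[Ando-type estimate]\label{lem:Ando}
Let $X,Y\ge0$ be self-adjoint operators with the same form domain. Suppose that $X\le Y+W$, where
$W\ge0$ is compact. If $0\le\gamma\le1$ and $\Tr\gamma=N\in\mathbb N$, then
\begin{equation}\label{eq:Ando}
 \Tr\gamma f(X)\le\Tr\gamma f(Y)+\sum_{n=1}^N f\big(\lambda_n(W)\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rep} and Tonelli's theorem, it suffices to prove \eqref{eq:Ando} with $g_s$ in place
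of $f$, for each $s>0$. The self-adjoint contraction $G:=(1+Y/s)^{-1/2}$ satisfies
\[
 s(s+Y)^{-1}=G^2,\qquad (s+Y+W)^{-1}=G\,(s+GWG)^{-1}G .
\]
The assumption $X\le Y+W$ implies $(s+X)^{-1}\ge(s+Y+W)^{-1}$. Hence
\[
 g_s(X)-g_s(Y)\le s(s+Y)^{-1}-s(s+Y+W)^{-1}=G\,g_s(GWG)\,G=:L .
\]
The function $g_s$ is continuous and increasing, with $g_s(0)=0$. So $L$ is compact and
non-negative, and two applications of \eqref{eq:contraction} give
\[
 \lambda_n(L)\le g_s\big(\lambda_n(GWG)\big)\le g_s\big(\lambda_n(W)\big).
\]
By \eqref{eq:bathtub}, $\Tr\gamma g_s(X)-\Tr\gamma g_s(Y)\le\Tr\gamma L\le\sum_{n=1}^N g_s(\lambda_n(W))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kinetic}]
{\bf Step 1: A bound under the square root.}
For $u\in H^1(\R^3,\C^2)$, the H\"older and Sobolev inequalities give
$\||A|u\|_2\le C\|A\|_6\|u\|_2^{1/2}\|\nabla u\|_2^{1/2}$. Thus $T(A)$ has the form domain $H^1$.
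We apply the inequality
\[
 \|\xi+\eta\|^2\ge\Big(1-\frac\ep2\Big)\|\xi\|^2-\frac2\ep\,\|\eta\|^2
\]
with $\xi=-i\sigma\cdot\nabla u$ and $\eta=(\sigma\cdot A)u$ in the Pauli case, and with
$\xi=-i\nabla u$ and $\eta=Au$ in the Schr\"odinger case. In both cases $\|\xi\|=\|\nabla u\|_2$
and $\|\eta\|=\||A|u\|_2$. Therefore
\begin{equation}\label{eq:CS}
 T(A)\ge(1-\ep)(-\Delta)+\frac\ep2\big(-\Delta-4\ep^{-2}|A|^2\big)\ge(1-\ep)(-\Delta)-W,
\end{equation}
where, with the notation $[t]_-:=\min\{t,0\}$,
\[
 W:=-\frac\ep2\big[-\Delta-4\ep^{-2}|A|^2\big]_-\ge0 .
\]

\medskip\noindent
{\bf Step 2: The eigenvalues of $W$.}
The Lieb--Thirring inequality \cite{LT} for moments of order $3/2$ states that
\[
 \Tr\big|[-\Delta-V]_-\big|^{3/2}\le C\int_{\R^3}V^3\qquad\text{for all } 0\le V\in L^3(\R^3),
\]
with a universal constant (spin contributes a factor $2$). Taking $V=4\ep^{-2}|A|^2$, we see that
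$W$ is compact and that $\Tr W^{3/2}\le C\ep^{-9/2}\|A\|_6^6$. By H\"older's inequality, the mean of
its $N$ largest eigenvalues satisfies
\begin{equation}\label{eq:mean}
 w:=\frac1N\sum_{n=1}^N\lambda_n(W)\le\Big(\frac1N\Tr W^{3/2}\Big)^{2/3}
 \le CN^{-2/3}\ep^{-3}\|A\|_6^4 .
\end{equation}

\medskip\noindent
{\bf Step 3: The Pauli principle.}
Let $\gamma$ be the one-particle density matrix of a normalized antisymmetric wave function $\psi$.
Then $\Tr\gamma=N$, and $0\le\gamma\le1$ by antisymmetry. By \eqref{eq:CS}, Lemma~\ref{lem:Ando}
applies with $X=(1-\ep)(-\Delta)$ and $Y=T(A)$. Using in turn the first bound in
\eqref{eq:fbounds}, the lemma, and the concavity of $f$, we get
\begin{align*}
 (1-\ep)\langle\psi,K(0)\psi\rangle
 &\le\Tr\gamma f\big((1-\ep)(-\Delta)\big)\\
 &\le\Tr\gamma f\big(T(A)\big)+\sum_{n=1}^N f\big(\lambda_n(W)\big)\\
 &\le\langle\psi,K(A)\psi\rangle+Nf(w).
\end{align*}
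Finally, the second bound in \eqref{eq:fbounds} and \eqref{eq:mean} give
\[
 Nf(w)\le C\min\Big\{N^{1/3}\ep^{-3}\|A\|_6^4,\ \ \al^{-1}N^{2/3}\ep^{-3/2}\|A\|_6^2\Big\}.
\]
This proves \eqref{eq:kinetic}.
\end{proof}

\end{document}
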